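\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfq}{\mathfrak{q}}
\newcommand{\mfa}{\mathfrak{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{The Steinitz Realization Problem in Higher Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13B22 (primary), 11R04, 13C10, 14E20 (secondary)}
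\keywords{Integral closure; Reflexive modules; Binary forms; Finite covers}

\begin{document}

\begin{abstract}
Which modules over a normal domain $A$ are integral closures of $A$ in extensions of degree $n \geq 2$ of its fraction field? For rings of integers this is the Steinitz realization problem. We show that if $A$ has dimension at least two and is finitely generated over $\ZZ$ or a field, or is complete local, then every reflexive module of rank $n$ with a free summand occurs. For regular $A$ this is a converse to the direct summand theorem, and it answers the question completely. We also show that on a smooth affine variety over an infinite field, every vector bundle whose rank is large in terms of the dimension is the direct image of the structure sheaf of a smooth connected finite cover.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a Noetherian normal domain with fraction field $K$, and let $n \geq 2$. The integral closure $B$ of $A$ in a separable degree $n$ extension of $K$ is a reflexive $A$-module of rank $n$. (All reflexive and projective modules below are finitely generated.) The \emph{realization problem} asks which modules arise in this way. Over a Dedekind domain such a module is determined by its Steinitz class. In higher dimension the determinant is only the first invariant: a reflexive module also has higher Chern classes and local cohomology, and it can vary in families of arbitrarily large dimension.

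When $A$ is a ring of integers, every Steinitz class occurs. This is due to Kable and Wright \cite{kab} for $n \leq 3$, to Bhargava, Shankar, and Wang \cite{bsw} for $n = 4,5$, and to Vemulapalli \cite{vem} for all $n$. Deopurkar and Patel \cite{dp} proved the analogue for smooth affine curves over an algebraically closed field of characteristic $0$ or greater than $n$. They also posed the problem over a general base: does a given module carry the structure of a regular, normal, or Cohen--Macaulay algebra \cite[\S1.1.1]{dp}? In dimension at least two, flat covers of small degree can be studied through the structure theorems of Miranda \cite{mir} and of Casnati and Ekedahl \cite{ce}, but these give no construction in arbitrary degree. Our first theorem treats normal algebras in every degree, every characteristic, and every dimension greater than one.

\begin{theorem}
\label{mainthm}
Let $A$ be a Noetherian normal domain which admits a nonzero derivation $A \to A$ and whose maximal ideals all have height at least $2$. Let $E$ be any reflexive $A$-module of rank $n-1 \geq 1$. Then there is a separable extension $L/K$ of degree $n$, with Galois group $S_n$, in which the integral closure of $A$ is isomorphic to $A \oplus E$ as an $A$-module. If $\operatorname{char} K \neq 2$, the discriminant can be taken to be a squarefree divisor.
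\end{theorem}

The hypotheses hold for every normal domain of dimension at least $2$ that is finitely generated over $\ZZ$ or over a field, is a local ring of such an algebra, or is complete local. In the finitely generated case, $K$ has a nonzero derivation over the ground ring, and a multiple of it preserves $A$. In the complete case, $A$ is finite and generically separable over a power series ring by the Cohen--Gabber theorem, and one extends a multiple of a partial derivative.

The inclusion $A \subseteq B$ splits when $n$ is invertible in $A$, by the trace, and when $A$ is regular, by the direct summand theorem of Hochster and Andr\'e \cite{andre}. Theorem~\ref{mainthm} shows that there is no further constraint.

\begin{corollary}
Let $A$ be as in Theorem~\ref{mainthm}, and suppose that $A$ is regular or that $n \in A^\times$. An $A$-module is isomorphic to the integral closure of $A$ in a separable extension of degree $n$ if and only if it is reflexive of rank $n$ and has $A$ as a direct summand.
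\end{corollary}

One cannot replace ``normal'' by ``regular''. For each $n \geq 3$ there is a smooth affine variety with a projective module $A \oplus E$ of rank $n$ that underlies no regular algebra (Example~\ref{example}). Our second theorem says that, in a fixed dimension, all obstructions disappear in large rank.

\begin{theorem}
\label{smooththm}
For every $d \geq 1$ there is an integer $n(d)$ with the following property. Let $X$ be a smooth, geometrically connected affine variety of dimension $d$ over an infinite field, and let $M$ be a vector bundle on $X$ of rank $n \geq n(d)$. Then there are a smooth, geometrically connected variety $Y$ and a finite flat morphism $f \colon Y \to X$ with $f_*\cO_Y \simeq M$.
\end{theorem}

Finite flat covers and vector bundles were compared up to $\Aff^1$-homotopy in \cite{hjnty}, whereas Theorem~\ref{smooththm} produces an actual smooth cover. We do not determine the best $n(d)$, and we do not prove an analogue for regular rings of finite type over $\ZZ$.

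Here is an outline of the proof of Theorem~\ref{mainthm}. In the rest of the paper, a \emph{prime} of $A$ means a prime ideal of height one. We choose $n+1$ elements of $E$ in general position. The relations among them form a plane, and the coordinates give $n+1$ linear forms on that plane. This is the classical rational normal curve through $n+1$ points of $\PP^{n-2}$; see Kapranov \cite{kap}. Using these linear forms we write down a linear family of binary $n$-ic forms $F_u$, each with a map from $A \oplus E$ to the algebra cut out by $F_u$. Locally at each prime, the image is one of the rings $R_f(\mfa)$ that Vemulapalli \cite{vem} obtains by enlarging the ring of a binary form \cite{wood}. It remains to choose $u$ so that all these rings are regular. In \cite{vem} the corresponding step uses Kedlaya's polynomials \cite{ked}. We use the following sieve instead.

\begin{theorem}
\label{sievethm}
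Let $A$ be as in Theorem~\ref{mainthm}, with nonzero derivation $\partial$. Let $Z \subseteq \Aff^{2m}_A$ be a closed subset whose generic fibre has codimension at least $2$. For each prime $\mfp$, let $\Omega_\mfp \subseteq \Aff^m_{\kappa(\mfp)}$ be a nonempty open subset. Then there is $\phi \in A^m$ such that, modulo every prime $\mfp$, either $(\phi,\partial\phi) \notin Z$ or $\phi \in \Omega_\mfp$.
\end{theorem}

This is an existence version of Ekedahl's sieve \cite{eke} that needs no counting. The use of a derivation to turn squarefreeness into a codimension two condition follows Poonen \cite{poonen}. Theorem~\ref{smooththm} is proved by a different construction in Section~\ref{smoothsec}.

\section{Construction of $R_u(E)$}

In this section and the next, $A$ and $E$ are as in Theorem~\ref{mainthm}. Since no prime is maximal, every $A/\mfp$ is infinite. There are infinitely many primes, and a nonzero element of $A$ lies in only finitely many. Since $E$ is reflexive, $E = \bigcap_\mfp E_\mfp$ inside $E_K = E \otimes K$.

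A \emph{frame} of $E$ is a tuple $(e_0,\dots,e_n) \in E^{n+1}$ such that:
\begin{enumerate}
\item for every pair $\{i,j\}$, the $n-1$ elements $e_l$ with $l \neq i,j$ form a basis of $E_K$;
\item for every prime $\mfp$, they form a basis of $E_\mfp$ for all pairs $\{i,j\}$ with at most one exception.
\end{enumerate}
Frames exist by Lemma~\ref{framelemma} below. Fix one, and let $V \subseteq K^{n+1}$ be the plane of linear relations among the $e_i$. Let $\ell_i \in V^*$ be the $i$th coordinate, and put $\delta_{ij} \coloneqq \ell_i \wedge \ell_j$. By (1), $\delta_{ij} \neq 0$ for $i \neq j$. Define the finitely generated $A$-module
\[
\cU \coloneqq \big\{ (u_0,\dots,u_n) \in (\textstyle\bigwedge^2 V^*)^{n+1} : u_i/\delta_{ij} \in A \text{ for all } i \neq j \big\},
\]
and for $u \in \cU$ put
\[
F_u \coloneqq \sum_{i=0}^n u_i \prod_{j \neq i} \ell_j.
\]
A basis of $V$ gives coordinates $x,y$ and identifies $\bigwedge^2 V^*$ with $K$. Then $\ell_i = a_ix + b_iy$, $\delta_{ij} = a_ib_j - a_jb_i$, and $F_u$ is a binary $n$-ic form.

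Call $u$ \emph{nondegenerate} if no $u_i$ is zero. In that case $F_u$ is coprime to every $\ell_i$. Let $L_u$ be the $n$-dimensional $K$-algebra of functions on the scheme $\{F_u = 0\} \subseteq \PP^1_K$. With indices taken modulo $n+1$, define elements of $L_u$ by
\[
z_{ij} \coloneqq \frac{u_i}{\delta_{ij}} \cdot \frac{\ell_j}{\ell_i}, \qquad \zeta_i \coloneqq z_{i,i+1} - \frac{u_{i-1}}{\delta_{i-1,i}}.
\]
They do not depend on the basis of $V$.

\begin{lemma}
There is a $K$-linear map $\iota_u \colon E_K \to L_u$ with $\iota_u(e_i) = \zeta_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $(\lambda_0,\dots,\lambda_n) \in V$ have coordinates $(x_0,y_0)$. Then $\lambda_i\ell_j - \lambda_j\ell_i = \delta_{ij}(x_0y - y_0x)$, so in $L_u$ we have
\[
\sum_i \lambda_i \zeta_i = \sum_i \frac{u_i}{\delta_{i,i+1}} \cdot \frac{\lambda_i\ell_{i+1} - \lambda_{i+1}\ell_i}{\ell_i} = \frac{(x_0y - y_0x)F_u}{\ell_0 \cdots \ell_n} = 0. \qedhere
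\]
\end{proof}

Define the $A$-module $R_u(E) \coloneqq A + \iota_u(E) \subseteq L_u$.

\begin{lemma}
\label{locallemma}
Let $\mfp$ be a prime, and take coordinates from an $A_\mfp$-basis of $V \cap A_\mfp^{n+1}$.
\begin{enumerate}
\item There is a nonempty Zariski open subset of $\cU \otimes \kappa(\mfp)$ such that, for every nondegenerate $u$ reducing into it, $R_u(E)_\mfp$ is a finite \'etale $A_\mfp$-subalgebra of $L_u$ of rank $n$.
\item Suppose that all $\delta_{ij}$ are units at $\mfp$. Then $u \mapsto F_u$ identifies $\cU_\mfp$ with the module of binary $n$-ic forms over $A_\mfp$. If $u$ is nondegenerate and $F_u \not\equiv 0 \pmod \mfp$, then $R_u(E)_\mfp$ is the coordinate ring of $\{F_u = 0\} \subseteq \PP^1_{A_\mfp}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The $e_l$ generate $E_\mfp$. The quotient of $E_\mfp$ by those with $l \neq i,j$ is the cokernel of a $2 \times 2$ matrix of determinant $\delta_{ij}$. Hence $\delta_{ij}$ is a unit for all pairs but at most one. For distinct $i,j,l$, the identity $\delta_{il}\ell_j - \delta_{ij}\ell_l = \delta_{jl}\ell_i$ gives
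\[
z_{ij} - z_{il} = \frac{u_i\delta_{jl}}{\delta_{ij}\delta_{il}} \in A_\mfp,
\]
because one factor of the denominator is a unit and the other divides $u_i$. Thus $R_u(E)_\mfp$ is spanned by $1$ and all the $z_{ij}$. This description is symmetric in the indices, so we may assume that $\delta_{ij}$ is a unit whenever $\{i,j\} \neq \{0,1\}$.

Each $\ell_i$ is nonzero modulo $\mfp$, and $\kappa(\mfp)$ is infinite. So we can choose the basis so that $\ell_i = a_i(x - \rho_iy)$ with $a_i \in A_\mfp^\times$ and $\rho_0 = 0$. Then $\delta_{ij} = a_ia_j(\rho_i - \rho_j)$. Put $\delta \coloneqq \rho_1$ and $c_i \coloneqq u_i/a_i$. Up to a unit, $F_u(x,1)$ equals
\[
f(x) = f_0x^n + \dots + f_n \coloneqq \sum_i c_i \prod_{j \neq i}(x - \rho_j).
\]
The module $\cU_\mfp$ is defined by $c_0,c_1 \in \delta A_\mfp$ and $c_2,\dots,c_n \in A_\mfp$. By Lagrange interpolation, this says that $f \in A_\mfp[x]$ and $f(0), f(\delta) \in \delta^2A_\mfp$. Equivalently,
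\begin{equation}
\label{conditions}
f \in A_\mfp[x], \qquad f_{n-1} \in \delta A_\mfp, \qquad f_n \in \delta^2A_\mfp.
\end{equation}

Suppose that $u$ is nondegenerate and $f_0$ is a unit. Let $\theta = x/y \in L_u$, and for $\rho \in A_\mfp$ put
\[
v(\rho) \coloneqq \sum_{l=0}^{n-1} \rho^{n-1-l}(f_0\theta^l + \dots + f_l), \qquad \text{so that} \qquad (\theta - \rho)v(\rho) = -f(\rho).
\]
Modulo $A_\mfp$ we have
\[
a_iz_{ij} \equiv \frac{c_i}{\theta - \rho_i} = \frac{-v(\rho_i)}{\prod_{l \neq i}(\rho_i - \rho_l)}.
\]
So $R_u(E)_\mfp$ is spanned by $1$, $v(0)/\delta$, $v(\delta)/\delta$, and $v(\rho_2),\dots,v(\rho_n)$. The $n$ elements $\rho_i$ with $i \neq 1$ are distinct modulo $\mfp$. By the Vandermonde determinant, the corresponding $v(\rho_i)$ span $A_\mfp[\theta]$. Also $(v(\delta) - v(0))/\delta \in A_\mfp[\theta]$. Therefore
\[
R_u(E)_\mfp = A_\mfp[\theta] + A_\mfp w, \qquad w \coloneqq v(0)/\delta,
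\]
and this module has basis $1,\theta,\dots,\theta^{n-2},w$. It is the ring $R_f(\delta A_\mfp)$ of \cite{vem}. Closure under multiplication follows from \eqref{conditions} and
\[
\theta w = -\frac{f_n}{\delta}, \qquad w^2 = \frac{f_{n-1}}{\delta}\, w - \frac{f_n}{\delta^2}(f_0\theta^{n-2} + \dots + f_{n-2}).
\]
Its discriminant is $\delta^{-2}\Disc(f)$, up to a unit.

As a polynomial in the $f_i$, the discriminant lies in the ideal $(f_{n-1}^2, f_n)$. So $f_0\,\delta^{-2}\Disc(f)$ is a polynomial function on the free module $\cU_\mfp$ with coefficients in $A_\mfp$. It takes a unit value at $f = \prod_{i<n}(x - \rho_i)$. The locus where its reduction does not vanish is the open set required in (1).

In (2), $\delta$ is a unit, so the first assertion follows from \eqref{conditions}. If $F_u \not\equiv 0$, we may choose the basis above so that $f_0$ is also a unit. Then $R_u(E)_\mfp = A_\mfp[\theta] = A_\mfp[x]/(f)$, as claimed.
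\end{proof}

\section{Proofs of Theorems~\ref{sievethm} and~\ref{mainthm}}

\begin{proof}[Proof of Theorem~\ref{sievethm}]
Let $C \coloneqq \ker\partial$. This subring of $A$ is infinite: it contains $\ZZ$ in characteristic $0$, and all $p$th powers in characteristic $p$. The map $J(\phi) \coloneqq (\phi,\partial\phi)$ is $C$-linear. Choose $t \in A$ with $\partial t \neq 0$. For nonzero $g \in A$, the vectors $(g,\partial g)$ and $(gt,\partial(gt))$ are independent over $K$. Hence $J$ maps every coset of $gA^m$ in $A^m$ to a Zariski dense subset of $\Aff^{2m}_K$.

Choose $\phi_0 \in A^m$ with $J(\phi_0) \notin Z_K$. Then $J(\phi_0)$ lies in $Z$ modulo only finitely many primes. Let $T$ consist of these primes, together with every prime having the same nonzero intersection with $C$ as one of them. The set $T$ is finite.

For each $\mfp \in T$, choose $c_\mfp \in A \setminus \mfp$ lying in all the other primes of $T$. Since $A/\mfp$ is infinite, some element of $c_\mfp A^m$ reduces into $\Omega_\mfp$. The sum $\phi_1$ of these elements reduces into $\Omega_\mfp$ for all $\mfp \in T$. This remains true if we change $\phi_1$ by an element of $gA^m$, where $g \neq 0$ lies in every prime of $T$. The cone over $Z_K$ with vertex $J(\phi_0)$ has dimension less than $2m$. By the density above, we may therefore assume that the line through $J(\phi_0)$ and $J(\phi_1)$ misses $Z_K$ over $\overline K$.

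The preimage of $Z$ under the map $s \mapsto (1-s)J(\phi_0) + sJ(\phi_1)$ is now a closed subset of $\Aff^1_A$ with empty generic fibre. Its ideal therefore contains a nonzero $h \in A$. For $s \in C$ put $\phi_s \coloneqq (1-s)\phi_0 + s\phi_1$. By $C$-linearity, $J(\phi_s) \notin Z$ modulo every prime not containing $h$.

Let $\mfp$ be one of the finitely many primes containing $h$. The conclusion of the theorem holds for $\phi_s$ at $\mfp$ provided that $s \bmod \mfp$ avoids a certain finite set. This set does not contain $1$ if $\mfp \in T$, and does not contain $0$ if $\mfp \notin T$.

If $C/(\mfp \cap C)$ is finite, then $\mfp \cap C$ is a nonzero maximal ideal of $C$. Modulo this ideal we require $s \equiv 1$ if $\mfp \in T$, and $s \equiv 0$ otherwise. These requirements are compatible by the definition of $T$ and the Chinese remainder theorem, and they define a coset of a subgroup of finite index in $C$. Each remaining prime excludes finitely many cosets of a subgroup of infinite index. A group is never covered by finitely many cosets of subgroups of infinite index \cite{neu}, so a suitable $s$ exists.
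\end{proof}

\begin{lemma}
\label{framelemma}
The module $E$ has a frame.
\end{lemma}
\begin{proof}
Choose a surjection $A^m \to E^{n+1}$, and a nonzero nonunit $g$ such that $E[1/g]$ is free. Let $Z$ be the union of the locus $g = 0$ and the locus over $A[1/g]$ where at least two maximal minors of $(e_0,\dots,e_n)$ vanish. (The last $m$ coordinates play no role.) The maximal minors of a generic $(n-1) \times (n+1)$ matrix are pairwise coprime, so $Z_K$ has codimension at least $2$. Let $\Omega_\mfp$ be the locus where any $n-1$ of the $e_i$ form a basis of $E \otimes \kappa(\mfp)$. Theorem~\ref{sievethm} gives a tuple satisfying condition (2) in the definition of a frame. Condition (1) holds because the tuple reduces into $\Omega_\mfp$ at a prime containing $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Fix a frame of $E$ and a basis of $V$. Choose a nonzero $g \in A$ such that, for each prime $\mfp \not\ni g$, this is a basis of $V \cap A_\mfp^{n+1}$ and all $\delta_{ij}$ are units at $\mfp$. If $\operatorname{char} K \neq 2$, take $g$ divisible by $2$. Every $F_u$ has coefficients in $A[1/g]$.

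We first prepare the Galois group. Choose distinct primes $\mfq_1,\mfq_2,\mfq_3$ not containing $g$. Each $\kappa(\mfq_r)$ is the fraction field of a Noetherian domain that is not a field, so it has a discrete valuation. If $\varpi$ is a uniformizer, then $x^l + \varpi x + \varpi$ is irreducible and separable for every $l \geq 2$. We can therefore choose separable binary $n$-ic forms $\overline F_r$ over $\kappa(\mfq_r)$ with factorization types
\[
(n), \qquad (n-1,1), \qquad (2,1,\dots,1).
\]
Let $\cU' \subseteq \cU$ consist of those $u$ such that $F_u \bmod \mfq_r$ lies in $\kappa(\mfq_r)\overline F_r$ for $r = 1,2,3$. Then $\cU'_\mfp = \cU_\mfp$ at all other primes. By Lemma~\ref{locallemma}(2), the map $\cU' \to \kappa(\mfq_r)\overline F_r$ is nonzero. Replace $g$ by a nonzero multiple lying in $\mfq_1\mfq_2\mfq_3$.

Let $Z_0$ be the closed set of pairs $(F,G)$ of binary $n$-ic forms such that at least one of the following holds:
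\begin{itemize}
\item $F$ is zero or has at most $n-2$ distinct geometric roots in $\PP^1$;
\item $G$ vanishes at a multiple root of $F$.
\end{itemize}
Over any field, $Z_0$ has codimension at least $2$. Indeed, the forms $F$ in the first case depend on at most $n-1$ parameters, and the second case imposes three independent linear conditions for each point of $\PP^1$.

Choose a surjection $A^m \to \cU'$, and let $F^{(1)},\dots,F^{(m)}$ be the forms attached to the standard basis. Let $Z \subseteq \Aff^{2m}_A$ be the union of the locus $g = 0$ and the preimage of $Z_0$, over $A[1/g]$, under
\[
(\phi,\psi) \longmapsto \Big(\sum_l \phi_lF^{(l)},\ \sum_l \big(\psi_lF^{(l)} + \phi_l\,\partial F^{(l)}\big)\Big).
\]
Here $\partial$ acts on coefficients. This linear map is surjective over $K$, so $Z_K$ has codimension at least $2$. If $\phi$ maps to $u \in \cU'$, then $(\phi,\partial\phi)$ maps to $(F_u,\partial F_u)$. Let $\Omega_{\mfq_r}$ be the locus $F_u \neq 0$. For every other prime, let $\Omega_\mfp$ be the preimage of the open set in Lemma~\ref{locallemma}(1). Let $u \in \cU'$ be the element given by Theorem~\ref{sievethm}.

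Modulo $\mfq_r$, the form $F_u$ is a nonzero multiple of $\overline F_r$. So $F_u$ is separable and irreducible, and its Galois group is doubly transitive and contains a transposition. Thus $L \coloneqq L_u$ is a field with Galois group $S_n$. Irreducibility also shows that $u$ is nondegenerate. Let $B$ be the integral closure of $A$ in $L$.

We claim that $R_u(E)_\mfp = B_\mfp$ for every prime $\mfp$. If $\phi$ reduces into $\Omega_\mfp$, then $R_u(E)_\mfp$ is \'etale of rank $n$ by Lemma~\ref{locallemma}, and the claim follows. Otherwise $g \notin \mfp$ and $(F_u,\partial F_u) \notin Z_0$ modulo $\mfp$. By Lemma~\ref{locallemma}(2), it suffices to show that $\{F_u = 0\} \subseteq \PP^1_{A_\mfp}$ is regular. If it is not, then in one of the two standard charts its equation $f$ lies in $\mathfrak m^2$, for a maximal ideal $\mathfrak m$ above $\mfp$. Then $f$, $f'$ and $\partial f$ all lie in $\mathfrak m$. This means that $(F_u,\partial F_u) \in Z_0$ modulo $\mfp$, a contradiction.

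In particular, $1 \oplus \iota_u \colon K \oplus E_K \to L$ is surjective, and hence an isomorphism. An element of $L$ is integral over $A$ exactly when its characteristic polynomial has coefficients in $A = \bigcap_\mfp A_\mfp$. Therefore
\[
B = \bigcap_\mfp B_\mfp \simeq \bigcap_\mfp (A_\mfp \oplus E_\mfp) = A \oplus E.
\]

Finally, suppose that $\operatorname{char} K \neq 2$ and that $B_\mfp$ is not \'etale. Then $2 \notin \mfp$, and $F_u \bmod \mfp$ has one double root and no other multiple root. So $\mfp$ is tamely ramified with inertia generated by a transposition, and the discriminant has valuation $1$ at $\mfp$.
\end{proof}

\section{Proof of Theorem~\ref{smooththm}}
\label{smoothsec}

Let $k$ be the ground field. We use two theorems of Serre and Bass \cite[Chapter IV]{bass}: every class in $K_0(X)$ of rank greater than $d$ is represented by a vector bundle, and this bundle is unique up to isomorphism. So it suffices to arrange that $[f_*\cO_Y] = [M]$. We take $Y$ to be a complete intersection in a blow-up of $X \times G$ along finitely many sections, where $G$ is a product of Grassmannians. Each section changes $[f_*\cO_Y]$ by a function of its normal bundle, and we show that these changes can add up to any class.

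Let $\Gamma^1 \supseteq \Gamma^2 \supseteq \cdots$ be the $\gamma$-filtration of $K_0(X)$, so that $\Gamma^1$ is the ideal of classes of rank zero. We have $\Gamma^r\Gamma^{r'} \subseteq \Gamma^{r+r'}$ and $\Gamma^{d+1} = 0$, and the determinant identifies $\Gamma^1/\Gamma^2$ with $\Pic X$ \cite[Chapters III and V]{fl}. By \cite[\S I.5]{at},
\begin{equation}
\label{lambda}
\lambda^l(\xi) \equiv (-1)^{l-1}l^{r-1}\xi \pmod{\Gamma^{r+1}} \qquad \text{for } \xi \in \Gamma^r \text{ and } l,r \geq 1.
\end{equation}

Put $s \coloneqq d+1$ and $G \coloneqq \Gr(s,2s) \times \Gr(s,2s+1)$. Let $N \coloneqq 2s^2+s$ be the dimension of $G$, and let $H$ be the sum of the two Pl\"ucker classes.

\begin{lemma}
\label{sectionlemma}
For every $\xi \in \Gamma^1$ there is a morphism $\sigma \colon X \to G$ such that $\sigma^*H$ is trivial and $[\sigma^*T_G] = N + \xi$.
\end{lemma}
\begin{proof}
Given $\eta \in \Gamma^1$, choose bundles $S$ and $Q$ with classes $s + \eta$ and $s - \eta$. Then $S \oplus Q$ is trivial. The inclusions $S \subseteq S \oplus Q$ and $Q \subseteq S \oplus Q \oplus \cO_X$ define a morphism $\sigma$ with $\sigma^*H$ trivial and
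\[
[\sigma^*T_G] = (s+\eta^\vee)(s-\eta) + (s-\eta^\vee)(s+1+\eta) = N - \eta^\vee - 2\eta\eta^\vee.
\]
It remains to solve $\eta = -\xi^\vee - 2\eta\eta^\vee$. This can be done by iteration, because the ideal $\Gamma^1$ is nilpotent and stable under duality.
\end{proof}

Let $T$ be a bundle of rank $N$. For an integer $b \geq 0$ and a vector $a = (a_1,\dots,a_N) \in \ZZ_{\geq 0}^N$, put
\[
\Theta_b(T) \coloneqq [\det T]\sum_{0 \leq l \leq b-N}[\Sym^lT], \qquad \Lambda_a(T) \coloneqq \sum_{I \subseteq \{1,\dots,N\}}(-1)^{N-|I|}\Theta_{a_I}(T),
\]
where $a_I = \sum_{i \in I}a_i$. The ranks of these classes are $\binom bN$ and $a_1\cdots a_N$. If $[T] = N + \xi$, write
\[
\widetilde\Lambda_a(\xi) \coloneqq \Lambda_a(T) - a_1\cdots a_N \in \Gamma^1.
\]

\begin{lemma}
\label{generationlemma}
There are vectors $a^{(1)},\dots,a^{(2d)} \in \ZZ_{\geq d}^N$, depending only on $d$, such that every element of $\Gamma^1$ has the form $\sum_{j=1}^{2d}\widetilde\Lambda_{a^{(j)}}(\xi_j)$ with $\xi_j \in \Gamma^1$.
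\end{lemma}
\begin{proof}
Let $[T] = N + \xi$ with $\xi \in \Gamma^r$. Modulo $\Gamma^{r+1}$, the class $[\det T]$ is $1 + \xi$ if $r = 1$, and is $1$ otherwise. Combining this with \eqref{lambda} and the identity $\sum_l[\Sym^lT]t^l = \lambda_{-t}(T)^{-1}$ gives
\[
\sum_{b \geq 0}\Theta_b(T)t^b \equiv \frac{t^N}{(1-t)^{N+1}}\Big(1 + \xi\sum_{l \geq 0}l^{r-1}t^l\Big) \pmod{\Gamma^{r+1}},
\]
where $0^0 = 1$. Write the series multiplying $\xi$ as $\sum_bq_r(b)t^b$. It is a rational function of negative degree whose only pole is at $t = 1$. So $q_r(b)$ is given by one polynomial for all $b \geq 0$. Consequently
\[
\widetilde\Lambda_a(\xi) \equiv \mu_r(a)\,\xi \pmod{\Gamma^{r+1}}, \qquad \mu_r(a) \coloneqq \sum_I(-1)^{N-|I|}q_r(a_I),
\]
and $\mu_r$ is a polynomial with rational coefficients and integer values.

We have $q_r(b) = 0$ for $0 \leq b < N$. Moreover $q_1(N) = 1$, while $q_r(N) = 0$ and $q_r(N+1) = 1$ for $r \geq 2$. So $\mu_r$ takes the value $1$: at $(1,\dots,1)$ if $r = 1$, and at $(2,1,\dots,1)$ if $r \geq 2$. Choose $a \in \ZZ_{\geq d}^N$ with $\mu_r(a) \neq 0$. Since $\mu_r$ is periodic modulo every nonzero integer, there is $a' \in \ZZ_{\geq d}^N$ with $\mu_r(a') \equiv 1 \pmod{\mu_r(a)}$. Write $c\mu_r(a) + c'\mu_r(a') = 1$ with $c,c' \in \ZZ$. Then
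\[
\xi - \widetilde\Lambda_a(c\xi) - \widetilde\Lambda_{a'}(c'\xi) \in \Gamma^{r+1} \qquad \text{for all } \xi \in \Gamma^r.
\]
Take $a^{(2r-1)} = a$ and $a^{(2r)} = a'$, and apply this successively for $r = 1,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooththm}]
We begin with the numerical data. Put $m \coloneqq 2d+2$. To the vectors of Lemma~\ref{generationlemma} we add
\[
a^{(m-1)} \coloneqq (d,\dots,d,\alpha), \qquad a^{(m)} \coloneqq (d+1,\dots,d+1,\beta).
\]
We claim that if $n$ is large in terms of $d$, there are integers $\alpha,\beta \geq d$ and $h_1,\dots,h_N$ with
\begin{equation}
\label{numerics}
h_i \geq d + \sum_{j=1}^m a_i^{(j)} \quad \text{for all } i, \qquad (H^N)\prod_{i=1}^Nh_i - \sum_{j=1}^m\prod_{i=1}^Na_i^{(j)} = n.
\end{equation}
For $i < N$, let $h_i$ equal its lower bound, which does not involve $\alpha$ or $\beta$. Put $\nu \coloneqq (H^N)h_1\cdots h_{N-1}$. Since $d^{N-1}$ and $(d+1)^{N-1}$ are coprime, there are $\alpha,\beta \in [d,d+\nu)$ for which the equation holds modulo $\nu$. The equation then determines an integer $h_N$, which satisfies its inequality once $n$ is large. This proves the claim and defines $n(d)$, which we take to be greater than $d$.

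By Lemma~\ref{generationlemma}, choose $\xi_1,\dots,\xi_m \in \Gamma^1$ with $\xi_{m-1} = \xi_m = 0$ and
\begin{equation}
\label{target}
\sum_{j=1}^m\widetilde\Lambda_{a^{(j)}}(\xi_j) = n - [M].
\end{equation}
Let $\sigma_j \colon X \to G$ be given by Lemma~\ref{sectionlemma} for $\xi_j$, and put $T_j \coloneqq \sigma_j^*T_G$. The group $\mathrm{GL}_{2s} \times \mathrm{GL}_{2s+1}$ acts transitively on $G$, and $N > d$. After translating the $\sigma_j$ by general $k$-points of this group, we may therefore assume that their graphs are disjoint. Let $W$ be the blow-up of $X \times G$ along the graphs, with exceptional divisors $\Delta_j$ and projection $\pi \colon W \to X$. The morphism $\pi$ is smooth and projective, with fibres of dimension $N$. Put
\[
D_i \coloneqq h_iH - \sum_j a_i^{(j)}\Delta_j \qquad (1 \leq i \leq N).
\]

Each graph is cut out by sections of $H$, since $H$ is very ample on $G$ and $X$ is affine. Hence each $H - \Delta_j$ is globally generated, and $P \coloneqq (m+1)H - \sum_j\Delta_j$ is very ample on $W$. By \eqref{numerics}, the class
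\[
D_i - dP = \sum_j\big(a_i^{(j)} - d\big)(H - \Delta_j) + \Big(h_i - d - \sum_ja_i^{(j)}\Big)H
\]
is globally generated. So there is a finite-dimensional space $V_i$ of sections of $\cO_W(D_i)$ which embeds $W$ in a projective space, and on which any $d+1$ distinct geometric points impose independent conditions.

We cut $W$ successively by general members of $V_1,\dots,V_N$. By Bertini's theorems \cite[Corollaire 6.11]{jou}, each intersection is smooth and geometrically irreducible, because the variety being cut has dimension at least $d+1 \geq 2$. Each cut also lowers the maximal dimension of a fibre over $X$. Indeed, the members of $V_i$ containing a given positive-dimensional component of a geometric fibre form a subspace of codimension at least $d+1$. As the fibre varies over the $d$-dimensional base, these subspaces do not sweep out a dense subset of $V_i$. (This dimension count is due to Kresch and Vistoli \cite{kv}.) The final intersection $Y$ is thus smooth, geometrically irreducible of dimension $d$, and finite over $X$. Since $X$ is smooth, $f \coloneqq \pi|_Y$ is flat.

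It remains to compute $[f_*\cO_Y]$. The divisor $\Delta_j$ is the bundle of lines in $T_j$. On it, $H$ is trivial and $\cO(\Delta_j)$ restricts to $\cO(-1)$. The derived direct image of $\cO_{\Delta_j}(-l)$ is zero for $0 < l < N$, and has class $(-1)^{N-1}[\det T_j \otimes \Sym^{l-N}T_j]$ for $l \geq N$. Adding exceptional divisors one at a time, we obtain for $h \in \ZZ$ and $b_j \geq 0$
\[
\Big[R\pi_*\cO_W\Big(-hH + \sum_jb_j\Delta_j\Big)\Big] = \chi(G,\cO(-hH)) + (-1)^{N-1}\sum_j\Theta_{b_j}(T_j).
\]
Apply this to each term of the Koszul resolution of $\cO_Y$. Using \eqref{numerics} and \eqref{target}, we find
\[
[f_*\cO_Y] = (H^N)\prod_ih_i - \sum_j\Lambda_{a^{(j)}}(T_j) = n - \sum_j\widetilde\Lambda_{a^{(j)}}(\xi_j) = [M].
\]
Since $n > d$, it follows that $f_*\cO_Y \simeq M$.
\end{proof}

Deopurkar and Patel \cite{dp} observed that realization by smooth covers can fail over projective varieties of higher dimension. The next example shows that it can fail over affine varieties too, so that $n(d)$ must depend on $d$.

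\begin{example}
\label{example}
Let $n \geq 3$ and $r = n(n-1)^2$. Let $X = \Spec A$ be the complement of the divisor $\sum x_iy_i = 0$ in $\PP^r \times \PP^r$. It is an affine bundle over $\PP^r$, so its Chow ring is $\ZZ[h]/(h^{r+1})$, where $h = c_1(\mathcal L)$ and $\mathcal L$ is the pullback of $\cO(1)$. Let $B$ be an $A$-algebra isomorphic to $A \oplus \mathcal L^{\oplus(n-1)}$ as a module. Write $B = A \cdot 1 \oplus E$, so that $[E] = (n-1)[\mathcal L]$. The multiplication $E \otimes E \to B$ is a section of a bundle of rank $r$ with top Chern class $\pm 2^{(n-1)^2}h^r \neq 0$, so it vanishes at some point. The fibre of $B$ at that point has socle of dimension $n-1 \geq 2$, and is therefore not Gorenstein. The fibres of a finite flat morphism of regular schemes are complete intersections. Hence $B$ is not regular, although by Theorem~\ref{mainthm} it can be a normal domain.
\end{example}

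\end{document}
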